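\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Claim}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Subexponential upper bound on certificate complexity and block sensitivity in terms of one-sided sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_0(f)$ and $s_1(f)$ be the 0-sensitivity and the 1-sensitivity of a Boolean function $f$. Ambainis, Gao, Mao, Sun and Zuo proved that its 1-certificate complexity satisfies $C_1(f)\le 2^{s_0(f)-1}s_1(f)$. Later work improved the factor $2^{s_0(f)-1}$ only by a constant, and the bound that follows from Huang's sensitivity theorem is quadratic in $s_1(f)$.

We prove that $C_1(f)\le 2^{O(\sqrt{s_0(f)})}s_1(f)$. We deduce that $bs(f)\le 2^{O(\sqrt k)}s(f)$ for $k=\min\{s_0(f),s_1(f)\}$, so block sensitivity is almost linear in sensitivity whenever $k=o(\log^2 s(f))$. The proof is elementary, does not use polynomial degree, and applies to any two disjoint subsets of the hypercube. Whether the factor can be made polynomial remains open.
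\end{abstract}

\section{Introduction}

The sensitivity~\cite{CDR86}, block sensitivity~\cite{Nisan91} and certificate complexity of a total Boolean function satisfy $s(f)\le bs(f)\le C(f)$. Since Huang's proof~\cite{Huang19} of the sensitivity conjecture of Nisan and Szegedy~\cite{NS94}, these measures are known to be polynomially related. Less is known when the sensitivity on 0-inputs and the sensitivity on 1-inputs have very different sizes. For this situation, Ambainis, Gao, Mao, Sun and Zuo~\cite{AGMSZ13} (see also~\cite{ABGMSZ14}) proved
\begin{equation}\label{eq:old}
C_1(f)\le 2^{s_0(f)-1}s_1(f).
\end{equation}
The AND function shows that the dependence on $s_1(f)$ must be at least linear. The question is how large the factor in front of $s_1(f)$ has to be.

Ambainis, Pr\=usis and Vihrovs~\cite{APV16} improved the lower-order term in~(\ref{eq:old}). He, Li and Sun~\cite{HLS16} reduced the factor to $(\frac89+o(1))2^{s_0(f)-1}$, which is the smallest factor depending only on $s_0(f)$ that we know of. Huang's theorem gives a bound of a different shape. Its one-sided form $\deg(f)\le s_0(f)s_1(f)$~\cite{LNS20,ABKRT21}, together with $bs(f)\le\deg(f)^2$~\cite{NS94,Tal13} and $C_1(f)\le s_0(f)\,bs_1(f)$~\cite{Nisan91}, yields
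\begin{equation}\label{eq:huang}
C_1(f)\le s_0(f)^3\,s_1(f)^2 .
\end{equation}
(Wellens~\cite{Wellens20} improved the constant in the relation between $bs(f)$ and $\deg(f)$.) If $s_1(f)=2^{s_0(f)}$, for example, all of these results give only $C_1(f)\le s_1(f)^{2+o(1)}$. In the other direction, Pabbaraju~\cite{Pab26} constructed functions with $C(f)=\Omega(s(f)^3)$, so the factor cannot be $o(s_0(f)^2)$. A recent superquadratic separation between $bs(f)$ and $s(f)$~\cite{OpenAI26} also refutes the bound $bs(f)=O(s_0(f)s_1(f))$ suggested in~\cite{AGMSZ13}.

Our main result replaces the exponent in~(\ref{eq:old}) by its square root, up to a constant.

\begin{Theorem}\label{thm:C}
Every Boolean function $f$ satisfies
\[
C_1(f)\le 2^{30\sqrt{s_0(f)}}\,s_1(f),\qquad
C_0(f)\le 2^{30\sqrt{s_1(f)}}\,s_0(f).
\]
\end{Theorem}

For block sensitivity, only the smaller of the two sensitivities enters the exponent. The corresponding bound in~\cite{AGMSZ13} is $bs(f)\le 2^k s_0(f)s_1(f)$.

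\begin{Theorem}\label{thm:bs}
Let $f$ be a Boolean function and $k=\min\{s_0(f),s_1(f)\}$. Then
\[
bs(f)\le 2^{32\sqrt k}\,s(f).
\]
\end{Theorem}

\begin{Corollary}\label{cor:almost}
If $\min\{s_0(f),s_1(f)\}=o(\log^2 s(f))$, then $bs(f)\le s(f)^{1+o(1)}$.
\end{Corollary}

The earlier bounds give this conclusion only for $\min\{s_0(f),s_1(f)\}=o(\log s(f))$.

\begin{Remark}
Theorem~\ref{thm:C} is stronger than all the upper bounds above once $s_0(f)$ is large and $s_1(f)\ge 2^{30\sqrt{s_0(f)}}$. When $s_0(f)$ and $s_1(f)$ are comparable, (\ref{eq:huang}) is much stronger, and we do not improve it there. One would like to prove $C_1(f)\le s_0(f)^{O(1)}s_1(f)$. We neither prove nor refute this.
\end{Remark}

The bound~(\ref{eq:old}) comes from averaging, together with Simon's lemma~\cite{Simon83}: a nonempty set in which every point has at most $\ell$ neighbors outside the set has uniform measure at least $2^{-\ell}$. We keep this outline and change the measure. (Biased measures were used in a related way in~\cite{HLS16}.) Given disjoint blocks at an input $z$, we construct a measure that gives mass at least $e^{-9\ell/a}$ to every such set containing $z$, and that still flips any given block completely with probability $e^{-O(a)}$. The two losses balance when $a$ is about the square root of the sensitivity. The argument never uses that $f$ is total. As far as we know, it is also the first proof of a subexponential bound on $bs(f)$ in terms of $s(f)$ that avoids Huang's theorem.

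Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:C} is proved in Section~\ref{sec:C} and Theorem~\ref{thm:bs} in Section~\ref{sec:bs}. Section~\ref{sec:limit} shows that the square root is optimal for this method, and Section~\ref{sec:con} states what is left open.

\section{Preliminaries}\label{sec:prelim}

Let $f:\{0,1\}^n\to\{0,1\}$; the survey~\cite{BW02} gives background on the measures below. For $B\subseteq[n]$, the input $x^{(B)}$ is $x$ with the coordinates in $B$ flipped, and $x^{(u)}=x^{(\{u\})}$. We identify an input with the set of its nonzero coordinates, so that $0^n=\emptyset$.

\begin{Definition}
At an input $x$, the {\em sensitivity} $s(f,x)$ counts the coordinates $u$ with $f(x^{(u)})\ne f(x)$. The {\em block sensitivity} $bs(f,x)$ is the largest size of a family of pairwise disjoint sets $B$ with $f(x^{(B)})\ne f(x)$. The {\em certificate complexity} $C(f,x)$ is the smallest codimension of a subcube through $x$ on which $f$ is constant. For $M\in\{s,bs,C\}$ and $c\in\{0,1\}$, $M_c(f)$ is the maximum of $M(f,x)$ over $x\in f^{-1}(c)$ (zero if there is no such $x$), and $M(f)=\max\{M_0(f),M_1(f)\}$.
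\end{Definition}

As in~\cite{APV16}, we also speak of the sensitivity of a set.

\begin{Definition}
For a nonempty $Y\subseteq\{0,1\}^n$ and $y\in Y$, let
\[
\partial_Y(y)=\{u\in[n] : y^{(u)}\notin Y\},\qquad s(Y)=\max_{y\in Y}|\partial_Y(y)| .
\]
\end{Definition}

Thus $s(f^{-1}(c))=s_c(f)$. We have $s(Y\cap Y')\le s(Y)+s(Y')$, and fixing coordinates does not increase the sensitivity of a set.

\begin{Definition}
Let $B_1,\ldots,B_m$ be a partition of $[n]$. A {\em block measure with floor $\eta$} is a product measure $\nu=\nu_1\times\cdots\times\nu_m$ on $\{0,1\}^n$, where each $\nu_i$ is a probability distribution on the subsets of $B_i$ that is invariant under permutations of $B_i$ and gives each of the sizes $0,1,\ldots,|B_i|$ probability at least $\eta$.
\end{Definition}

Functions of low sensitivity are noise stable at every input~\cite{GNSTW16}. We need the following one-sided form of this fact.

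\begin{Lemma}\label{lem:noise}
Let $x\in Y$, $I\subseteq[n]$ and $0\le p<1$. If each coordinate of $x$ in $I$ is flipped independently with probability $p$, then the result lies in $Y$ with probability at least $(1-p)^{s(Y)}$.
\end{Lemma}

\begin{proof}
Flip each coordinate in $I$ once, at an independent exponential time of rate $1$. The point at time $t=-\ln(1-p)$ has the required distribution. While the process is in $Y$, it leaves $Y$ at rate at most $s(Y)$. Hence it stays in $Y$ up to time $t$ with probability at least $e^{-s(Y)t}$.
\end{proof}

\section{Subexponential bound for certificate complexity}\label{sec:C}

We prove a more general statement, in which the two sets need not cover the hypercube.

\begin{Theorem}\label{thm:sets}
Let $Z,A\subseteq\{0,1\}^n$ be disjoint nonempty sets with $s(A)\le k$, where $k\ge1$, and let $z\in Z$.
\begin{enumerate}
\item If $B_1,\ldots,B_m$ are pairwise disjoint and $z^{(B_i)}\in A$ for all $i$, then $m\le 2^{28\sqrt k}s(Z)$.
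\item Some subcube of codimension at most $2^{30\sqrt k}s(Z)$ contains $z$ and is disjoint from $A$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{thm:C} is trivial for constant $f$. Otherwise it follows from part 2, with $Z$ and $A$ the two sets $f^{-1}(0)$ and $f^{-1}(1)$ in either order.

The proof uses two lemmas. The first takes the place of Simon's lemma, and is proved at the end of this section.

\begin{Lemma}\label{lem:density}
Let $B_1,\ldots,B_m$ be a partition of $[n]$ into blocks of size at most $k$, and let $a\ge 4+4\ln(k+1)$. There is a block measure $\nu$ with floor $\frac{a\,e^{-2a}}{2(k+1)}$ such that every set $Y$ containing $0^n$ satisfies
\[
\nu(Y)\ge e^{-9s(Y)/a}.
\]
\end{Lemma}

The second says that, on average over a set of low sensitivity, few blocks lead out of the set.

\begin{Lemma}\label{lem:paths}
If $\nu$ is a block measure with floor $\eta>0$, then every nonempty $Y$ satisfies
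\[
\sum_{i=1}^m \nu\big(\{x\in Y : x\cup B_i\notin Y\}\big)\le \frac{s(Y)}{\eta}\,\nu(Y).
\]
\end{Lemma}

\begin{proof}
Fix $i$. Draw $x$ from $\nu$ and add the elements of $B_i\setminus x$ one at a time in a uniformly random order. This gives a path from $x$ to $x\cup B_i$. Let $y$ be a point with $|y\cap B_i|=h$. The path visits at most one point with exactly $h$ elements in $B_i$. By symmetry, it therefore visits $y$ with probability at most
\[
\binom{|B_i|}{h}^{-1}\prod_{j\ne i}\nu_j(y\cap B_j)\le\frac{\nu(y)}{\eta}.
\]
If $x\in Y$ and $x\cup B_i\notin Y$, then the path visits some $y\in Y$ with $\partial_Y(y)\cap B_i\ne\emptyset$. So the $i$-th term of the sum is at most $\eta^{-1}$ times the measure of the set of such $y$. Each $y\in Y$ occurs for at most $s(Y)$ values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By flipping coordinates we may take $z=0^n$. Call a set $B$ {\em minimal} if $B\in A$ and no proper subset of $B$ is in $A$. A minimal set is nonempty, because $0^n\notin A$. It also satisfies $B\subseteq\partial_A(B)$, so $|B|\le k$.

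For part 1, let $m\ge1$. Replace each $B_i$ by a minimal subset, and fix all coordinates outside the blocks to $0$. The blocks now partition the coordinates and have size at most $k$. Put $a=8\sqrt k$. Since $\ln(k+1)\le\sqrt k$, Lemma~\ref{lem:density} applies; let $\nu$ be its measure and $\eta$ its floor. For $i\in[m]$ and $R\subseteq[m]$ define
\[
A_i=\{x : x\cup B_i\in A\},\qquad Y_R=Z\cap\bigcap_{i\in R}A_i .
\]
Each $A_i$ contains $0^n$ and has $s(A_i)\le k$. Hence $0^n\in Y_R$, and
\begin{equation}\label{eq:YR}
s(Y_R)\le s(Z)+k|R|,\qquad \nu(Y_R)\ge e^{-9(s(Z)+k|R|)/a}.
\end{equation}

Let $\lambda=e^{1+9k/a}$, and choose $R$ to minimize $\lambda^{|R|}\nu(Y_R)$. Comparing with the empty set and using~(\ref{eq:YR}), we get
\[
e^{|R|-9s(Z)/a}\le\lambda^{|R|}\nu(Y_R)\le\nu(Z)\le1,
\]
so $|R|\le 9s(Z)/a$. Comparing with $R\cup\{i\}$, we get
\[
\nu(Y_R\cap A_i)\ge \nu(Y_R)/\lambda\qquad\text{for all }i\in[m];
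\]
for $i\in R$ this is trivial. If $x\in Y_R\cap A_i$, then $x\cup B_i$ lies in $A$, and so it lies outside $Y_R\subseteq Z$. Lemma~\ref{lem:paths} now gives
\[
\frac{m}{\lambda}\,\nu(Y_R)\le\sum_{i=1}^m\nu(Y_R\cap A_i)\le\frac{s(Z)+k|R|}{\eta}\,\nu(Y_R).
\]
As $\nu(Y_R)>0$, we conclude that
\begin{equation}\label{eq:final}
m\le \frac{\lambda}{\eta}\Big(1+\frac{9k}{a}\Big)s(Z)
=\frac{2e}{a}\,(k+1)\Big(1+\frac{9k}{a}\Big)e^{2a+9k/a}\,s(Z).
\end{equation}
Here $2e/a<1$, $k+1\le e^{\sqrt k}$, and $1+9k/a\le e^{9k/a}=e^{9\sqrt k/8}$. So the right-hand side is at most $e^{19.25\sqrt k}s(Z)\le 2^{28\sqrt k}s(Z)$.

For part 2 we use Nisan's argument~\cite{Nisan91}. Take a maximal family of pairwise disjoint minimal sets, and fix the coordinates in their union to $0$. A point of $A$ in the resulting subcube would contain a minimal set disjoint from the whole family, so there is no such point. By part 1, the codimension is at most $k\,2^{28\sqrt k}s(Z)\le 2^{30\sqrt k}s(Z)$.
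\end{proof}

\medskip
We turn to Lemma~\ref{lem:density}. Each block receives a random list of coordinates to flip, and we carry out as many of these flips as we can without leaving $Y$. A block that cannot finish its list is waiting on a sensitive coordinate of the final point. There are at most $s(Y)$ such coordinates, and this lets us compare the distribution of the final point with a product measure. Drawing all random instructions in advance, as lists, is a device familiar from other settings, such as Wilson's algorithm~\cite{Wilson96}.

To reach the exponent $\sqrt k$, we use two types of blocks. {\em Main} blocks are meant to finish their lists. {\em Auxiliary} blocks go up with them and are then taken back to zero. Remark~\ref{rem:simple} explains what one gets without auxiliary blocks.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Put $\delta=1/a$ and $\theta=1-2\delta$, and note that $\delta<1/6$. Fix $Y\ni0^n$ and write $\ell=s(Y)$. The measure $\nu$ will not depend on $Y$.

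\medskip\noindent{\bf The weights.}
For $\beta\in[0,1]$ let
\[
w(\beta)=c\,e^{2a\sqrt{1-\beta}},\qquad
v(\beta)=\begin{cases}w(\beta-\delta)&\text{if }\beta\ge1/2,\\ 0&\text{if }\beta<1/2,\end{cases}
\]
where $c>0$ is chosen so that $\int_0^1(w+v)=1$. Let $W(\gamma)=\int_\gamma^1w$ and $V(\gamma)=\int_\gamma^1v$. Since $(\ln w)'\le-a$, the function $w$ is decreasing, and
\begin{equation}\label{eq:decay}
w(\gamma+t)\le e^{-at}w(\gamma)\quad(0\le t\le1-\gamma),\qquad
W(\gamma)\le\min\{\delta,1-\gamma\}\,w(\gamma).
\end{equation}
In particular, $1=W(0)+V(0)\le2W(0)\le2\delta c\,e^{2a}$. Therefore
\begin{equation}\label{eq:c}
w(\beta)\ge c\ge \tfrac a2\,e^{-2a}\qquad\text{for all }\beta\in[0,1].
\end{equation}
We need two further properties of the weights.

\begin{Claim}\label{cl:up}
$W(\gamma)\le2\delta(1-\gamma)\big(w(\gamma)+v(\gamma)\big)$ for all $\gamma\in[0,1]$.
\end{Claim}

\noindent{\em Proof of Claim~\ref{cl:up}.}
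For $\gamma<1/2$ this follows from~(\ref{eq:decay}). For $\gamma\ge1/2$, put $t=1-\gamma$. Using $e^x\ge x^2$ for $x\ge0$, we have
\[
\frac{v(\gamma)}{w(\gamma)}=\exp\Big(\frac{2}{\sqrt{t+\delta}+\sqrt t}\Big)\ge\exp\Big(\frac1{\sqrt{t+\delta}}\Big)\ge\frac1{t+\delta}.
\]
Hence $W(\gamma)\le\min\{\delta,t\}\,w(\gamma)\le\frac{2\delta t}{t+\delta}\,w(\gamma)\le2\delta t\,v(\gamma)$.\hfill$\diamond$

\begin{Claim}\label{cl:down}
For integers $1\le h\le b\le k$,
\[
\int_0^\theta V(\gamma/\theta)\,\gamma^{h-1}(1-\gamma)^{b-h}\,d\gamma
\le4\delta\int_0^1w(\gamma)\,\gamma^{h}(1-\gamma)^{b-h}\,d\gamma .
\]
\end{Claim}

\noindent{\em Proof of Claim~\ref{cl:down}.}
We compare the two sides separately above and below $\gamma=1/4$. For $1/4\le\gamma\le\theta$, put $\beta=\max\{1/2,\gamma/\theta\}$. Then $\gamma\le\theta\beta\le\beta-\delta$, so
\[
V(\gamma/\theta)=V(\beta)\le W(\beta-\delta)\le\delta\,w(\beta-\delta)\le\delta\,w(\gamma)\le4\delta\gamma\,w(\gamma).
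\]
This settles the upper range pointwise. For $\gamma\le1/4$, (\ref{eq:decay}) and the assumption on $a$ give
\[
V(\gamma/\theta)\le V(1/2)\le\delta\,w(1/2-\delta)\le\delta\,e^{1-a/4}w(1/4)\le\frac{\delta\,w(1/4)}{k+1}.
\]
Let $I=\int_0^{1/4}\gamma^{h-1}(1-\gamma)^{b-h}d\gamma$ and $I'=\int_0^{1/4}\gamma^{h}(1-\gamma)^{b-h}d\gamma$. The function $\gamma^h(1-\gamma)^{b-h}(\frac14-\gamma)$ vanishes at $0$ and at $\frac14$. Integrating its derivative, and using $\frac14-\gamma\le1-\gamma$, we obtain
\[
\tfrac h4\,I\le hI'+(b-h)I'+I'=(b+1)I'.
\]
So $I\le4(k+1)I'$, and the lower range contributes at most
\[
4\delta\,w(1/4)\,I'\le4\delta\int_0^{1/4}w(\gamma)\,\gamma^h(1-\gamma)^{b-h}\,d\gamma
\]
to the left-hand side.\hfill$\diamond$

\medskip\noindent{\bf The measure.}
Independently for each block $B_i$, choose a type and a level $\beta_i\in[0,1]$. The block is main with level $\beta$ with density $w(\beta)$, and auxiliary with level $\beta$ with density $v(\beta)$. Give each coordinate $u$ an independent uniform label $U_u\in[0,1]$. The {\em list} $L_i$ consists of the coordinates $u\in B_i$ with $U_u\le\beta_i$, in increasing order of their labels.

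Let $\nu_i$ be the distribution of the set that consists of the entries of $L_i$ if $B_i$ is main, and is empty if $B_i$ is auxiliary. Let $\nu=\nu_1\times\cdots\times\nu_m$. If $|B_i|=b$ and $T\subseteq B_i$ has size $h$, then
\begin{equation}\label{eq:nu}
\nu_i(T)\ge\int_0^1w(\gamma)\,\gamma^h(1-\gamma)^{b-h}\,d\gamma\ge\frac{c}{(b+1)\binom bh}.
\end{equation}
By~(\ref{eq:c}), $\nu$ is a block measure with the stated floor. To bound $\nu(Y)$, we construct a random point of $Y$ in three stages.

\medskip\noindent{\bf Stage 1: ascent.}
Start at $0^n$. Call a block {\em available} if its list has an unused entry and flipping the first unused entry keeps the current point in $Y$. As long as there is an available block, perform this flip for the available block of smallest index. The process ends at a point $x\in Y$. A block is {\em stuck} if its list has not been used up. The first unused entry of a stuck block belongs to $\partial_Y(x)$.

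\begin{Claim}\label{cl:stage1}
With probability at least $(1+2\delta)^{-\ell}$, no main block is stuck.
\end{Claim}

\noindent{\em Proof of Claim~\ref{cl:stage1}.}
Let $|B_i|=b$, let $p$ be a sequence of $h$ distinct elements of $B_i$, and let $u\in B_i$ be an element not in $p$. Conditioning on $\beta_i=\gamma$ in the first line and on $U_u=\gamma$ in the second, we have
\begin{align*}
\Pr[L_i=p]&=\int_0^1\big(w(\gamma)+v(\gamma)\big)\frac{\gamma^h}{h!}(1-\gamma)^{b-h}\,d\gamma,\\
\Pr[B_i\text{ is main, }L_i\text{ begins with }p,u]&=\int_0^1W(\gamma)\,\frac{\gamma^h}{h!}(1-\gamma)^{b-h-1}\,d\gamma .
\end{align*}
By Claim~\ref{cl:up},
\begin{equation}\label{eq:extend}
\Pr[B_i\text{ is main, }L_i\text{ begins with }p,u]\le2\delta\Pr[L_i=p].
\end{equation}

An {\em outcome} is a choice of all types and lists. Its {\em record} consists of the used part $p_i$ of every list, the set $J$ of stuck auxiliary blocks, and the complete lists of the blocks in $J$. The record determines $x$. For a record $\rho$ that occurs, let $G_\rho$ be the following event: every block in $J$ is auxiliary and has its recorded list, and every block $B_i$ outside $J$ has $L_i=p_i$ and is of either type.

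The process ignores types. Also, deleting unused entries from the ends of the lists does not change its run: at each step the chosen block is still available, and no unavailable block becomes available. The lists of an outcome in $G_\rho$ arise by such deletions from those of any outcome with record $\rho$. Hence every outcome in $G_\rho$ has record $\rho$ and has no stuck main block. In particular, the events $G_\rho$ are pairwise disjoint.

Conversely, take any outcome with record $\rho$, and a block $B_i$ outside $J$. Either $L_i=p_i$, or $B_i$ is main and $L_i$ begins with $p_i,u$ for some $u\in\partial_Y(x)\cap B_i$. By independence of the blocks and~(\ref{eq:extend}),
\[
\Pr[\text{the record is }\rho]\le\Pr[G_\rho]\prod_{i=1}^m\big(1+2\delta\,|\partial_Y(x)\cap B_i|\big)\le(1+2\delta)^\ell\Pr[G_\rho].
\]
Summing over $\rho$ gives $\sum_\rho\Pr[G_\rho]\ge(1+2\delta)^{-\ell}$.\hfill$\diamond$

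\medskip\noindent{\bf Stage 2: deletion.}
Choose $D\subseteq[n]$ by including each coordinate with probability $2\delta$, independently of each other and of all earlier choices. Obtain $x'$ from $x$ by setting to $0$ all coordinates of $D$ that lie in auxiliary blocks. The experiment {\em succeeds} if no main block is stuck and $x'\in Y$. Applying Lemma~\ref{lem:noise} for each outcome of Stage 1, and then Claim~\ref{cl:stage1}, we get
\begin{equation}\label{eq:success}
\Pr[\text{success}]\ge\Big(\frac{1-2\delta}{1+2\delta}\Big)^{\ell}.
\end{equation}
Let $L_i'$ be the list $L_i$ with the elements of $D$ removed. In an auxiliary block $B_i$, the nonzero coordinates of $x'$ form an initial segment of $L'_i$.

\medskip\noindent{\bf Stage 3: descent.}
In case of success, start at $x'$. As long as the last entry of the current initial segment of some auxiliary block can be set to $0$ without leaving $Y$, do this for the first such block. The final point is the {\em output}. It lies in $Y$.

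\begin{Claim}\label{cl:stage3}
For every $y\in Y$, the probability that the experiment succeeds with output $y$ is at most $(1+4\delta)^\ell\nu(y)$.
\end{Claim}

\noindent{\em Proof of Claim~\ref{cl:stage3}.}
Write $y_i=y\cap B_i$. Let $E_i$ be the event that either $B_i$ is main and the entries of $L_i$ form the set $y_i$, or $B_i$ is auxiliary and $y_i=\emptyset$. Then $\Pr[E_i]=\nu_i(y_i)$.

For $u\in y_i$, let $F_{i,u}$ be the event that $B_i$ is auxiliary, $u$ occurs in $L'_i$, and the entries of $L_i'$ before $u$ form the set $y_i\setminus\{u\}$. Put $b=|B_i|$ and $h=|y_i|$, and condition on $U_u=t$. The block is auxiliary and $u$ occurs in $L_i'$ with probability $\theta V(t)$. Given this, each other coordinate of $B_i$ precedes $u$ in $L_i'$ independently with probability $\theta t$. Substituting $\gamma=\theta t$ and using Claim~\ref{cl:down} and~(\ref{eq:nu}), we get
\[
\Pr[F_{i,u}]=\int_0^1\theta\,V(t)\,(\theta t)^{h-1}(1-\theta t)^{b-h}\,dt\le4\delta\,\nu_i(y_i).
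\]

Suppose that the experiment succeeds with output $y$. Every main block has used its whole list in Stage 1 and has not changed since. Every auxiliary block is either empty or ends with an entry that cannot be removed, that is, an entry in $\partial_Y(y)$. So for every $i$ the event
\[
E_i\cup\bigcup_{u\in y_i\cap\partial_Y(y)}F_{i,u}
\]
occurs. For fixed $y$, this event depends only on the type, level and labels of $B_i$ and on $D\cap B_i$. These $m$ events are therefore independent, and they all occur with probability at most
\[
\prod_{i=1}^m\nu_i(y_i)\big(1+4\delta\,|\partial_Y(y)\cap B_i|\big)\le(1+4\delta)^\ell\nu(y).
\]
This proves the claim.\hfill$\diamond$

\medskip
Summing Claim~\ref{cl:stage3} over $y\in Y$ and comparing with~(\ref{eq:success}), we obtain
\[
\nu(Y)\ge\Big(\frac{1-2\delta}{(1+2\delta)(1+4\delta)}\Big)^{\ell}\ge e^{-9\delta\ell}.
\]
The last step uses $1-2\delta\ge e^{-3\delta}$, which holds for $\delta\le1/6$.
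\end{proof}

\begin{Remark}\label{rem:simple}
Stage 1 alone gives a bound that is asymptotically weaker, but better for moderate $k$. Let $a\ge1$ be an integer, and take $v=0$ and $w(\beta)=a(1-\beta)^{a-1}$. Then $W(\gamma)=\frac1a(1-\gamma)w(\gamma)$, so the proof of Claim~\ref{cl:stage1} gives $\nu(Y)\ge(1+1/a)^{-s(Y)}\ge e^{-s(Y)/a}$. In a block of size $b\le k$, the size $h$ has probability $\binom{a+b-h-1}{a-1}/\binom{a+b}{a}\ge1/\binom{a+k}{a}$. The derivation of~(\ref{eq:final}), with $9$ replaced by $1$, then shows that
\[
C_1(f)\le k\,e^{1+k/a}\Big(1+\frac ka\Big)\binom{a+k}{a}\,s_1(f),\qquad k=s_0(f).
\]
For a suitable $a$ the factor is $2^{O(\sqrt{k\log k})}$. With $a=5$ it is already smaller than $2^{k-1}$ for all $k\ge50$.
\end{Remark}

\section{Subexponential bound for block sensitivity}\label{sec:bs}

Theorem~\ref{thm:sets} controls the block sensitivity on the side with the larger sensitivity. For the other side we use an inequality from~\cite{AGMSZ13}, whose short proof we include.

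\begin{Lemma}[\cite{AGMSZ13}]\label{lem:AG}
If $f$ is not constant, then $bs_1(f)\le(2C_0(f)-1)\,s_1(f)$.
\end{Lemma}

\begin{proof}
We may assume that $f(0^n)=1$ and that $B_1,\ldots,B_m$ are disjoint sets with $f(B_i)=0$, where $m=bs_1(f)$. For each $i$, choose a subcube $Q_i$ through the input $B_i$, of codimension at most $C_0(f)$, on which $f=0$. Since $0^n\notin Q_i$, it fixes at least one coordinate of $B_i$. So it fixes coordinates in at most $C_0(f)-1$ other blocks.

Join $i$ and $j$ if $Q_i$ fixes a coordinate of $B_j$ or $Q_j$ fixes a coordinate of $B_i$. This graph has average degree at most $2C_0(f)-2$. By Tur\'an's theorem it has an independent set $R$ with $|R|\ge m/(2C_0(f)-1)$. Let $x$ be an inclusion-maximal subset of $\bigcup_{i\in R}B_i$ with $f(x)=1$. If $B_i\subseteq x$ for some $i\in R$, then $x\in Q_i$, which is impossible. So $x$ misses a coordinate in each of these blocks, and by maximality each missing coordinate is sensitive. Hence $|R|\le s_1(f)$.
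\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bs}]
We may assume that $f$ is not constant and, after negating $f$ if necessary, that $k=s_1(f)$ and $s(f)=s_0(f)$. By Theorem~\ref{thm:C},
\[
bs_0(f)\le C_0(f)\le2^{30\sqrt k}s(f).
\]
By Lemma~\ref{lem:AG} and the inequality $2k\le2^{2\sqrt k}$,
\[
bs_1(f)\le2k\,C_0(f)\le2^{32\sqrt k}s(f).\qedhere
\]
\end{proof}

Corollary~\ref{cor:almost} follows, since its hypothesis says that $2^{32\sqrt k}=s(f)^{o(1)}$.

\section{Lower bound for the method}\label{sec:limit}

The bound~(\ref{eq:final}) pays once for the floor of the measure and once for the mass of a set of sensitivity $k$. We show that these two losses cannot both be $2^{o(\sqrt k)}$.

\begin{Theorem}\label{thm:limit}
Let $b,r\ge1$ be integers, and consider $m\ge r2^b$ blocks of size $b$. Let $\nu=\nu_0^{\,m}$, where $\nu_0$ is any distribution on the subsets of a block that gives the whole block probability at least $2^{-b}$. Then there is a set $Y\ni0^n$ with $s(Y)\le rb$ and $\nu(Y)\le(3/4)^r$.
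\end{Theorem}

\begin{proof}
Let $t_h$ be the $\nu_0$-probability that a block has at least $h$ nonzero coordinates. Since $t_0=1$ and $t_b\ge2^{-b}$, there is an $h\in\{0,\ldots,b-1\}$ with $t_{h+1}\ge t_h/2$. Call a block {\em high} if it has at least $h$ nonzero coordinates. On an ordered group of $2^b$ blocks, let $Y_0$ consist of the inputs that have no high block, or whose first high block has exactly $h$ nonzero coordinates. The zero input lies in $Y_0$.

A block that becomes high by a single flip has exactly $h$ nonzero coordinates. So a flip can leave $Y_0$ only if it is made inside the first high block, and $s(Y_0)\le b$. As $t_h\ge2^{-b}$, the complement of $Y_0$ has measure
\[
\big(1-(1-t_h)^{2^b}\big)\,\frac{t_{h+1}}{t_h}\ge\frac14 .
\]
Let $Y$ be the intersection of $r$ copies of $Y_0$ on disjoint groups of blocks.
\end{proof}

Take $k=b^2$ and $r=b$. Then either the floor is below $2^{-\sqrt k}$, or some set of sensitivity at most $k$ containing $0^n$ has measure at most $(3/4)^{\sqrt k}$. This limits measures that, like ours, are chosen without looking at the function. It is not a lower bound on $C_1(f)/s_1(f)$.

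\section{Conclusions}\label{sec:con}

Let $K(k)$ be the supremum of $C_1(f)/s_1(f)$ over nonconstant functions with $s_0(f)\le k$. We have lowered the upper bound on $K(k)$ from $O(2^k)$ to $2^{O(\sqrt k)}$, and obtained the same improvement for $bs(f)/s(f)$ in terms of $\min\{s_0(f),s_1(f)\}$. The examples of~\cite{Pab26} show only that $K(k)$ is not $o(k^2)$, so a large gap remains. By Theorem~\ref{thm:limit}, a better upper bound along these lines would need a measure adapted to the function. The main open question is whether every Boolean function satisfies
\[
C_1(f)\le s_0(f)^{O(1)}\,s_1(f).
\]

\end{document}
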